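\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\LL}{\mathscr L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\lx}{\langle x\rangle}

\title[Integration by parts for 3d-PAM]{Integration by parts for the 3d-PAM
and multiplicative Burgers equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Bailleul, Bernicot and Frey on the
parabolic Anderson model in a possibly unbounded $3$-dimensional manifold, and on
the Burgers system with multiplicative noise. The Leibniz rule reduces the
singular product that survives the exponential transform to the derivative of a
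square. This replaces the commutator and corrector estimates and the analysis of
an intertwined paraproduct. It also shows that one component of the enhanced noise
is a continuous function of the noise itself.
\end{abstract}

\maketitle

\section{Introduction}

Regularity structures \cite{H} and paracontrolled distributions \cite{GIP} make it
possible to solve parabolic equations containing products that classical analysis
leaves undefined. A basic example is the parabolic Anderson model (PAM)
\begin{equation}\label{pam}
\LL u=u\zeta,\qquad \LL:=\partial_t+L,\qquad L=-\sum_{i=1}^{\ell_0}V_i^2 .
\end{equation}
In dimension $3$, space white noise has regularity $\alpha-2$ and $u$ has
regularity $\alpha$, with $\alpha<\frac12$. Both theories enrich the noise with
finitely many renormalised products and then solve the equation deterministically.

Hairer and Labb\'e showed that an exponential change of unknown is enough in
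$\mathbb R^2$ \cite{HL1}, and they treated $\mathbb R^3$ with regularity structures
\cite{HL2}. Bailleul, Bernicot and Frey \cite{BBF} reached unbounded manifolds.
They combined the change of unknown with two intertwined space-time paraproducts,
for which they proved cancellation, commutator and corrector estimates. Their tools
led to the high order calculus of \cite{BB2}; see \cite{ZZZ} for a weighted
paracontrolled theory in $\mathbb R^d$. Another line of work \cite{GUZ,MvZ,MO,MZ}
puts the transformed operator in divergence form. It yields the Anderson form and
energy solutions in Hilbert spaces, rather than the H\"older theory considered here.

We show that one integration by parts gives the results of \cite{BBF}, with the same
notion of solution. The terms used below are defined in Sections \ref{setting} and
\ref{equations}. Assumption (A) consists of heat kernel bounds. Assumptions (B) and
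(B$'$) assert the convergence of a few explicit stochastic terms; they are
hypotheses here, as they are in \cite{BBF}. We write $\xi$ for space white noise and
$\xi^\eps:=e^{-\eps L}\xi$.

\begin{thm}\label{main}
Let $M$ be a possibly unbounded $3$-dimensional manifold satisfying {\rm(A)}, with
divergence-free vector fields $V_i$. Let $\alpha\in(\frac25,\frac12)$, $T<\infty$,
and $u_0\in C^{4\alpha}_{w_0}$ for a weight $w_0$ on $M$. Set
$w(t,x):=w_0(x)e^{t(1+d(o,x))}$.
\begin{enumerate}
\item[(a)] For every {\rm(PAM)}-enhancement $\widehat\zeta$ of a distribution
$\zeta\in C^{\alpha-2}_p$, equation \eqref{pam} has a unique paracontrolled solution
on $[0,T]$ with initial value $u_0$.
\item[(b)] Under {\rm(B)}, $\xi$ has a natural enhancement, and there are
deterministic time-independent functions $\lambda^\eps$ such that the solution of
\[
\LL u^\eps=u^\eps(\xi^\eps-\lambda^\eps),\qquad u^\eps(0)=u_0,
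\]
converges in probability in $\cC^\alpha_w([0,T]\times M)$ to the solution associated
with that enhancement.
\end{enumerate}
If $\mu(M)$ is finite, the solution is global and one can take $w=1$ for every $T$.
\end{thm}

The last sentence is the meaning of ``$w=1$ and $T=\infty$'' in \cite{BBF}. No bound
uniform in time can hold, as $\zeta\equiv1$ shows. The same method applies to the
Burgers system
\begin{equation}\label{burgers}
\LL u^j+\sum_{i=1}^3u^iV_iu^j=\zeta^ju^j,\qquad j=1,2,3 .
\end{equation}

\begin{thm}\label{second}
Assume in addition that $M$ is bounded and $\ell_0=3$. For every
Burgers-enhancement and every $u_0\in C^{4\alpha}$, the system \eqref{burgers} has a
unique local in time paracontrolled solution. Under {\rm(B$'$)}, $\xi$ has a natural
Burgers-enhancement, and there are deterministic time-independent functions
$\lambda^\eps$ such that the solution of \eqref{burgers} with
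$\zeta=\xi^\eps-\lambda^\eps$ converges in probability in $\cC^\alpha$, locally in
time, to the associated solution.
\end{thm}

Thus the quadratic counterterm $d^\eps$ of \cite[Theorem 2]{BBF} can be taken to be
zero.

The new step is Proposition \ref{key}. Its closest relatives are the divergence form
just mentioned, the use of Leibniz's rule on resonant products for singular drifts
\cite{HZ}, and the classical fact that a scalar path has a canonical second order
lift. The other ingredients are borrowed. The transform and the time-dependent
weights come from \cite{HL1,HL2}, the ansatz from \cite{GIP,BBF}, and controlled
expansions from \cite{G}. Lemma \ref{sew} is a form of the reconstruction theorem
\cite{H}, proved by the semigroup method of \cite{OW,Ho} with mollifiers like those
of \cite{MW}. From \cite{BBF} we take definitions only, and we prove the estimates
we need.

\medskip\noindent\textbf{Notations.} We fix $T$ and work on $(-\infty,T]\times M$,
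with points $z=(t,x)$, $z'=(t',y)$ and distance $\rho:=d(x,y)+\sqrt{|t-t'|}$. Noise
terms are extended by zero to negative times, and solutions by their initial value.
We fix $o\in M$ and exponents
\[
\tfrac13<\alpha<\tfrac12,\qquad 1-2\alpha<\beta<\alpha,\qquad 0<6a<\alpha-\beta ,
\]
and set $\lx:=1+d(o,x)$, $p:=\lx^a$ and $r_n:=2^{-n}$. We write $V=(V_i)_i$, and a
dot denotes a sum over $i$. The notation $F=O(\omega)$ means $|F|\le C\omega$
everywhere, with $C$ independent of the scale. In an expression evaluated at $z$, we
write $\delta F$ for the function $F(\cdot)-F(z)$.

\section{The argument in a nutshell}

The transform $u=e^Zv$ turns \eqref{pam} into $\LL v=2VZ\cdot Vv+Uv$. The roughest
part of $Z$ is $X:=\LL^{-1}\zeta$, of regularity $\alpha$, and $v$ has regularity
$1+\alpha$. The only product outside Young's range is $VX\cdot Vv$. For regular
functions,
\begin{equation}\label{ibp}
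VX\cdot Vv=V\cdot(XVv)-\partial_t(Xv)+v\,\partial_tX+X\,\LL v .
\end{equation}
The first two terms on the right are derivatives of continuous functions. The third
is a function, because $\zeta$ does not depend on time and
$\partial_tX=e^{-tL}\zeta$ is integrable in $t$. In the fourth, the equation says that
$\LL v$ is locally a multiple of $VX$. So we only need to know $X\,VX$, and this is
$\frac12V(X^2)$.

We therefore never expand $Vv$, and never commute $\LL^{-1}$ with a paraproduct. The
resulting fixed point map gains $\alpha-\beta$ in regularity. This gain pays for the
growth of the noise at infinity and makes the map a contraction.

\section{Geometric and functional settings}\label{setting}

\subsection{Riemannian framework}

As in \cite{BBF}, $(M,d,\mu)$ is a complete doubling Riemannian manifold with
$\mu(B(x,r))\simeq r^3$ for $r\le1$. The $V_i$ are divergence-free, hence
antisymmetric in $L^2(\mu)$. Set $P_t:=e^{-tL}$ and $V_I:=V_{i_k}\cdots V_{i_1}$,
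$|I|:=k$. We use the following part of the standing assumption of \cite{BBF}.

\medskip\noindent\textbf{Assumption (A).} \emph{One has $P_t1=1$. For each $I$, the
kernels of $t^{|I|/2}V_IP_t$ and $t^{|I|/2}P_tV_I$ are bounded by
$C\mu(B(x,\sqrt t))^{-1}e^{-cd(x,y)^2/t}$. Their increments between $x$ and $x'$,
for $d(x,x')\le\sqrt t$, are bounded by $d(x,x')/\sqrt t$ times this quantity.}

\medskip
A \emph{weight} is a positive function $\omega$, non-decreasing in time, with
$\omega(t,y)\le Ce^{Cd(x,y)}\omega(t,x)$. Our estimates depend on a weight only
through this constant $C$. All distributions are finite sums of derivatives of
functions bounded by a weight, so the kernels below act on them.

An operator \emph{has scale $r$} if its kernel is supported in
$\{0\le t-t'\le Cr^2\}$ and bounded by
$Cr^{-2}\mu(B(x,r))^{-1}e^{-cd(x,y)^2/r^2}$. If $A$ has scale $r\le1$ and
$\sigma\ge0$, doubling gives
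\begin{equation}\label{basic}
|F(z')|\le e^{Cd(x,y)}(r+\rho)^\sigma\ \text{ for all }t'\le t
\quad\Longrightarrow\quad |AF(z)|\lesssim r^\sigma .
\end{equation}
We use this constantly. In particular, $A$ is bounded on each
$L^\infty_\omega:=\{F=O(\omega)\}$.

\subsection{Approximation operators}

Write $(e^{-s\LL}f)(t):=P_sf(t-s)$. Let $\theta_j$ be independent variables with a
common smooth density supported in $[1,2]$. For $0\le n\le k\le\infty$, set
\[
S_{n,k}:=\mathbb E\,e^{-\tau\LL},\quad \tau:=\sum_{n\le j<k}r_j^2\theta_j;
\qquad S_n:=S_{n,n+1},\qquad \cP_n:=S_{n,\infty}.
\]
For $k>n$, the density of $\tau$ is supported in $[r_n^2,3r_n^2]$ and its $i$-th
derivative is $O(r_n^{-2-2i})$. So by (A), with $A=S_{n,k}$, the operators $A$,
$r_nAV_i$, $r_n^2A\partial_t$ and $r_n^2AL$ have scale $r_n$. The $S_{n,k}$ commute
with each other and with $\LL$, and $\cP_nf\to f$ in the sense of distributions.
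Since $1-e^{-\tau\LL}=\LL\int_0^\tau e^{-s\LL}ds$, we have
\begin{equation}\label{alg}
\cP_n=S_n\cP_{n+1},\qquad 1-S_n=r_n^2\LL J_n,\qquad 1-\cP_n=r_n^2\LL J_n',
\end{equation}
where $J_n,J_n'$ are integrals of the $e^{-s\LL}$, uniformly bounded on each
$L^\infty_\omega$.

\begin{lem}\label{sew}
Let $\gamma>-2$ and $\eta>0$. Suppose the functions $R_n$ satisfy
$R_n=O(\omega r_n^\gamma)$ and $S_nR_{n+1}-R_n=O(\omega r_n^\eta)$. Then $R_n$
converges to a distribution $f$, and $\cP_nf=R_n+O(\omega r_n^\eta)$.
\end{lem}

\begin{proof}
Set $e_n:=S_nR_{n+1}-R_n$. Then $R_{n+1}-R_n=e_n+\LL(r_n^2J_nR_{n+1})$. Both
$\sum e_n$ and $\sum r_n^2J_nR_{n+1}$ converge in $L^\infty_\omega$, which gives the
limit $f$. For $k>n$,
\[
\cP_nR_k-R_n=\sum_{j=n}^{k-1}S_{n,j}e_j-r_k^2S_{n,k}\LL J_k'R_k
=O(\omega r_n^\eta)+O(\omega r_n^{-2}r_k^{2+\gamma}).
\]
Let $k\to\infty$.
\end{proof}

\subsection{Parabolic H\"older spaces}

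The space $\cC^\sigma_\omega$ and its norm are defined by the following bounds.
\begin{itemize}
\item For $-2<\sigma<0$: $\cP_nf=O(\omega r_n^\sigma)$.
\item For $0<\sigma<1$: $f=O(\omega)$, and
$|f(z)-f(z')|\lesssim\omega(z)\rho^\sigma$ when $t'\le t$ and $\rho\le1$.
\item For $1<\sigma<2$: $f=O(\omega)$ and $\LL f\in\cC^{\sigma-2}_\omega$.
\end{itemize}
The spatial space $C^\sigma_{w_0}$ is defined by $P_sf=O(w_0s^{\sigma/2})$, $s\le1$,
if $\sigma<0$, and by $f=O(w_0)$, $Lf\in C^{\sigma-2}_{w_0}$ if $1<\sigma<2$. For
$\sigma<0$ we clearly have $L^\infty_TC^\sigma\subset\cC^\sigma$, and $\cC^\sigma_\omega$
is complete by Lemma \ref{sew}. For $0<\sigma<1$, the identity
$\cP_nVf=\cP_nV\delta f$ shows that $V$ maps $\cC^\sigma_\omega$ to
$\cC^{\sigma-1}_\omega$.

If $f\in\cC^\gamma_\omega$ with $\gamma<0$, then \eqref{alg} gives
\begin{equation}\label{tele}
f=\cP_nf+\LL\sum_{k\ge n}r_k^2J_k\cP_{k+1}f .
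\end{equation}
Taking $r_n\simeq r$, we obtain
\begin{equation}\label{any}
Af=O(\omega r^\gamma)\quad\text{whenever $A$ and $r^2A\LL$ have scale $r$.}
\end{equation}
The definition in \cite{BBF} uses other mollifiers, and as usual it gives the same
spaces. For negative exponents, \eqref{any} bounds their norm by ours, and the same
telescoping applied to their Calder\'on formula gives the converse. For positive
exponents one adds the dyadic summation used in Lemma \ref{schauder} below.

\begin{lem}[Young's product]\label{young}
Let $g\in\cC^\sigma_{\omega_1}$ and $h\in\cC^\gamma_{\omega_2}$, with
$0<-\gamma<\sigma<1$. Then $gh:=\lim g\,\cP_nh$ exists and
$\cP_n(gh)=g\,\cP_nh+O(\omega_1\omega_2)$. In particular
$gh\in\cC^\gamma_{\omega_1\omega_2}$. It is the ordinary product if $h$ is a function
bounded by a weight.
\end{lem}

\begin{proof}
For $R_n=g\,\cP_nh$ we have
$S_nR_{n+1}-R_n=S_n[\delta g\,\cP_{n+1}h]=O(\omega_1\omega_2r_n^{\sigma+\gamma})$.
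Apply Lemma \ref{sew}. In the last case, $\cP_nh\to h$ weakly and boundedly on
compact sets.
\end{proof}

\subsection{Schauder estimates}

\begin{lem}\label{schauder}
Let $\sigma\in(0,2)\setminus\{1\}$.
\begin{enumerate}
\item[(a)] If $f\in\cC^{\sigma-2}_\omega$ vanishes for $t<0$, there is a unique
$v=:\LL^{-1}f\in L^\infty_\omega$ that vanishes for $t<0$ and solves $\LL v=f$. It
belongs to $\cC^\sigma_\omega$.
\item[(b)] If $\sigma>1$ and $v\in\cC^\sigma_\omega$, then $v\in\cC^{\sigma'}_\omega$
for all $\sigma'\in(0,1)$, $Vv\in\cC^{\sigma-1}_\omega$, and
\[
|v(t,x)-v(t',x)|\lesssim\omega(t,x)(t-t')^{\sigma/2}\qquad(t'\le t).
\]
Moreover $(\cP_nv,V\cP_nv)\to(v,Vv)$ in $L^\infty_\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{tele}, the function
$\int_0^Te^{-s\LL}\cP_0f\,ds+\sum_kr_k^2J_k\cP_{k+1}f$ is a solution in (a). By
\eqref{alg}, any $v\in L^\infty_\omega$ with $\LL v=f\in\cC^{\sigma-2}_\omega$
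satisfies
\[
v=\cP_0v+\sum_{k\ge0}S_{k+1}\big(r_k^2J_k\cP_{k+2}f\big)=\sum_{k\ge0}S_kF_k,
\qquad F_k=O(\omega r_k^\sigma),
\]
and the partial sums are the $\cP_nv$. If $f=0$ then $v=\cP_0v$. This gives
uniqueness, since $\cP_0v(t)$ only involves times before $t-1$.

By (A), both $G=S_kF_k$ and $G=r_kV_iS_kF_k$ are $O(\omega r_k^\sigma)$, and for
$t'\le t$ and $d(x,y)\le1$ they satisfy
\[
|G(z)-G(z')|\lesssim\omega(z)\,r_k^\sigma
\min\Big(1,\frac{d(x,y)}{r_k}+\frac{t-t'}{r_k^2}\Big).
\]
All the claims follow by summing over $k$, since
$\sum_kr_k^\gamma\min(1,(\rho/r_k)^j)\lesssim\rho^\gamma$ for $0<\gamma<j$.
\end{proof}

The next lemma exchanges regularity for decay. Given $\kappa\ge1$, set
\[
\varpi(t,x):=w_0(x)\exp\big(t_+(\kappa+\tfrac12\lx)\big).
\]
This is a weight, with a constant $C$ that does not depend on $\kappa$.

\begin{lem}\label{gain}
Let $\sigma$ and $\sigma-\eta$ lie both in $(0,1)$ or both in $(-2,0)$, with
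$\eta>6a$. If $F$ vanishes for $t<0$, then
\[
\|F\|_{\cC^{\sigma-\eta}_\varpi}\lesssim\kappa^{3a-\eta/2}\,
\|F\|_{\cC^\sigma_{\varpi p^3}},\qquad\text{uniformly in }\kappa .
\]
\end{lem}

\begin{proof}
Normalise the norm on the right to $1$. Set $\ell:=(\kappa+\frac12\lx)^{-1/2}$, so
that $p^3\ell^\eta\lesssim\kappa^{3a-\eta/2}$ and
$\varpi(t-s,x)=e^{-s/\ell^2}\varpi(t,x)$ for $0\le s\le t$.

Suppose $\sigma<0$. The quantity $\cP_nF(z)=S_n\cP_{n+1}F(z)$ vanishes if $t<r_n^2$.
Otherwise it only involves $\cP_{n+1}F$ at times before $t-r_n^2$. Hence
\[
|\cP_nF|\lesssim\varpi p^3e^{-r_n^2/\ell^2}r_n^\sigma
\lesssim\varpi p^3\ell^\eta r_n^{\sigma-\eta}.
\]
Suppose $\sigma>0$. Summing the increments of $F(\cdot,x)$ between the times
$t-j\ell^2$, until they become negative, gives
$|F|\le\varpi p^3\ell^\sigma\sum_je^{-j}$. For $t'\le t$ and $\rho\le1$ it follows that
\[
|F(z)-F(z')|\lesssim\varpi(z)p^3\min(\rho,\ell)^\sigma
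\le\varpi(z)p^3\ell^\eta\rho^{\sigma-\eta}.\qedhere
\]
\end{proof}

\section{Paraproducts and the singular product}

\subsection{Paraproducts}

Paraproducts enter because the notions of enhancement and solution are phrased with
them. In \cite[Section 4.1]{BBF}, $\Pi_gh$ is a finite linear combination of terms
\[
\int_0^1\cQ^1_s\big(\cQ^2_sh\cdot\cQ^3_sg\big)\frac{ds}s .
\]
Each $\cQ^k_s$ is the composition of three operators: $(s^2L)^jP_{s^2}$; a derivative
$s^{|I|}V_I$, placed on the right for $k=1$ and on the left otherwise; and the time
convolution over $\mathbb R$ with $s^{-2}\phi(\cdot/s^2)$, where $\phi$ is smooth and
supported in $[\frac12,2]$. For $k=1,2$ there is a cancellation: $j+|I|\ge1$ or
$\int\phi=0$. The normalisation is $\Pi_1h=h-\cQ\cQ h$, where $\cQ$ is a combination
of operators of the type $\cQ^3_1$. We set
\[
\Sigma(g,h):=\Pi_gh+\Pi_hg+\cQ(\cQ g\cdot\cQ h).
\]
The resonant term of two functions is then $\Pi(g,h)=gh-\Sigma(g,h)$. With vector
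arguments, these expressions are summed over $i$.

\begin{lem}\label{para}
Let $g\in\cC^\sigma_{\omega_1}$ and $h\in\cC^\gamma_{\omega_2}$, with
$0<\sigma<-\gamma<1$. Both $F=\Pi_gh$ and $F=\Sigma(g,h)$ satisfy
$\cP_nF=g\,\cP_nh+O(\omega_1\omega_2r_n^{\sigma+\gamma})$. They vanish for $t<0$ if $h$
does.
\end{lem}

\begin{proof}
The operator $\cP_n\cQ^1_s$ is $\min(1,s/r_n)$ times an operator of scale
$\max(s,r_n)$. This follows from (A) when $j+|I|\ge1$. When $\int\phi=0$, write $\phi$
as a derivative and let $\partial_t$ fall on $\cP_n$. By \eqref{any}, $\cQ^2_sh$ and
$\cQ^3_sh$ are $O(\omega_2s^\gamma)$. Also
$\cQ^2_sg=\cQ^2_s\delta g=O(\omega_1s^\sigma)$, and
$|\cQ^3_s\delta g(z')|\lesssim\omega_1(z)e^{Cd(x,y)}(s+\rho)^\sigma$ for $t'\le t$. By
\eqref{basic}, both $\cP_n\Pi_{\delta g}h(z)$ and $\cP_n\Pi_hg(z)$ are therefore
bounded by a multiple of
\[
\omega_1\omega_2\int_0^1\min(1,s/r_n)\,s^\gamma\max(s,r_n)^\sigma\,\frac{ds}s
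\lesssim\omega_1\omega_2\,r_n^{\sigma+\gamma}.
\]
The same bound with $\sigma=0$ shows that the defining integrals converge as
distributions. Finally, $\Pi_gh=\Pi_{\delta g}h+g(z)(h-\cQ\cQ h)$, and the terms
containing $\cQ$ are $O(\omega_1\omega_2)$. The last claim holds because all the
kernels are supported in $\{t'\le t\}$.
\end{proof}

\subsection{Integration by parts}

Let $\zeta\in C^{\alpha-2}_p$ and $X:=\LL^{-1}\zeta\in\cC^\alpha_p$. Since
$\partial_tX=\mathbf 1_{t>0}P_t\zeta=O(p\,|t|^{\alpha/2-1})$, we have
\begin{equation}\label{dtX}
\int_{t-3r^2}^t|\partial_tX(t',x)|\,dt'\lesssim p(x)\,r^\alpha .
\end{equation}
Call $\zeta$ \emph{regular} if it is a continuous function and $\zeta=O(p)$. Let
$E^\beta_\omega$ be the Banach space of pairs
\[
(g,f^\sharp)\in(\cC^\beta_\omega)^{\ell_0}\times\cC^{\alpha+\beta-1}_\omega ,
\qquad f^\sharp=0\ \text{ for }t<0 .
\]
To such a pair we associate $f:=\Pi_gVX+f^\sharp$ and $\psi:=\LL^{-1}f$. Lemma
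\ref{para} gives
\begin{equation}\label{ctrl}
\cP_nf=g\cdot\cP_nVX+O(\omega p\,r_n^{\alpha+\beta-1}),
\end{equation}
so $f\in\cC^{\alpha-1}_{\omega p}$ and $\psi\in\cC^{1+\alpha}_{\omega p}$.

\begin{prop}\label{key}
There is a distribution $VX\cdot V\psi$, vanishing for $t<0$, such that
\begin{equation}\label{keyest}
\cP_n(VX\cdot V\psi)=V\psi\cdot\cP_nVX+O(\omega p^2r_n^{2\alpha-1}).
\end{equation}
It is linear in $(g,f^\sharp)$ and polynomial in $\zeta$, and the implicit constant is
bounded on bounded sets. It is the ordinary product when $\zeta$ is regular.
\end{prop}

\begin{proof}
\textbf{Step 1. The product $Xf$.} Set
\[
H_n:=\tfrac12\cP_nV(X^2)-X\,\cP_nVX=\tfrac12\cP_nV\big[(\delta X)^2\big]
=O(p^2r_n^{2\alpha-1}).
\]
The first expression and $\cP_n=S_n\cP_{n+1}$ give
$H_n=S_n[H_{n+1}+\delta X\,\cP_{n+1}VX]$. Hence $R_n:=X\,\cP_nf+g\cdot H_n$ satisfies
\[
S_nR_{n+1}-R_n=S_n\Big[\delta X\,\big(\cP_{n+1}f-g\cdot\cP_{n+1}VX\big)
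+\delta g\cdot\big(H_{n+1}+\delta X\,\cP_{n+1}VX\big)\Big].
\]
By \eqref{ctrl} this is $O(\omega p^2r_n^{2\alpha+\beta-1})$, and $2\alpha+\beta>1$.
Lemma \ref{sew} provides $Xf:=\lim R_n$, with
\begin{equation}\label{Xf}
\cP_n(Xf)=X\,\cP_nf+O(\omega p^2r_n^{2\alpha-1}).
\end{equation}

\textbf{Step 2. The product $VX\cdot V\psi$.} Following \eqref{ibp}, define
\[
VX\cdot V\psi:=V\cdot(XV\psi)-\partial_t(X\psi)+\psi\,\partial_tX+Xf .
\]
Fix $z=(t,x)$ and set $\widetilde\psi(t',y):=\psi(t',y)-\psi(t,y)$. Since
$V\cdot V\psi-\partial_t\psi+f=0$,
\[
VX\cdot V\psi-V\psi(z)\cdot VX
=V\cdot\big(\delta X\,\delta(V\psi)\big)-\partial_t\big(\delta X\,\widetilde\psi\big)
+\widetilde\psi\,\partial_tX+\big(Xf-X(z)f\big).
\]
Apply $\cP_n$ and evaluate at $z$. By Lemma \ref{schauder}(b), \eqref{dtX} and
\eqref{Xf}, the four terms are bounded by multiples of $\omega p^2$ times
\[
r_n^{-1}r_n^{\alpha}r_n^{\alpha},\qquad r_n^{-2}r_n^\alpha r_n^{1+\alpha},\qquad
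r_n^{-2}r_n^{1+\alpha}r_n^\alpha,\qquad r_n^{2\alpha-1},
\]
respectively. This proves \eqref{keyest}. The dependence on the data can be read from
the formulas.

\textbf{Step 3. Consistency.} If $\zeta$ is regular, $VX$ is continuous and
$X\in\cC^{3/4}_p$. Then $H_n=O(p^2r_n^{1/2})$, so $Xf=\lim X\,\cP_nf$. Write
\eqref{ibp} for $v=\cP_n\psi$ and let $n\to\infty$, using Lemma \ref{schauder}(b).
\end{proof}

A polynomial map between normed spaces that is bounded on bounded sets is Lipschitz
on them, by polarisation. So no separate stability estimate is needed.

Set $X_j:=\LL^{-1}V_jX$. This is the function $\psi$ associated with the pair
$(e_j,\cQ\cQ V_jX)\in E^\beta_p$, where $e_j$ is the $j$-th basis vector. Proposition
\ref{key} and Lemma \ref{para} show that
\begin{equation}\label{res}
\Pi(VX,VX_j):=VX\cdot VX_j-\Sigma(VX_j,VX)\in\cC^{2\alpha-1}_{p^3}
\end{equation}
is a continuous function of $\zeta\in C^{\alpha-2}_p$. In \cite{BBF} this term is part
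of the enhancement, and a probabilistic argument is given for the absence of a
counterterm.

\section{Anderson and Burgers equations in dimension three}\label{equations}

\subsection{Paracontrolled solutions}

A \emph{(PAM)-enhancement} of $\zeta$ is a tuple
\[
\widehat\zeta=\big(\zeta,Y_2,Y_3,W_1,W_2,(W_2^j)_j\big)\in C^{\alpha-2}_p\times
\cC^{\alpha-3/2}_p\times\cC^{\alpha-1}_p\times(\cC^{2\alpha-1}_p)^{\ell_0+2},
\]
whose time-dependent components vanish for $t<0$. This includes the enhancements of
\cite{BBF}, which lie in the smaller spaces $L^\infty_TC^\gamma_p$. Set
$Z_k:=\LL^{-1}Y_k$ and $Z:=X+Z_2+Z_3$. Then $Z_2\in\cC^{\alpha+1/2}_p$ and
$Z_3\in\cC^{1+\alpha}_p$. Set also
\[
U:=2\Sigma(VZ_3,VX)-W_1-W_2+2VZ_2\cdot VZ_3+|VZ_3|^2 ,
\]
which is $-U$ in the notation of \cite{BBF}. Lemmas \ref{young} and \ref{para} give
\begin{equation}\label{U}
\cP_nU=2VZ_3\cdot\cP_nVX+O(p^2r_n^{2\alpha-1}).
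\end{equation}
By definition, $u=e^Zv$ solves \eqref{pam} when
\begin{equation}\label{veq}
\LL v=N:=2VX\cdot Vv+2V(Z_2+Z_3)\cdot Vv+Uv\quad(t>0),\qquad v(0)=u_0 ,
\end{equation}
in the sense that we now recall.

\emph{The ansatz.} Let $u_0\in C^{1+\alpha+\beta}_{w_0}$ and $\bar u(t):=P_{t_+}u_0$.
Since $\LL\bar u=\mathbf 1_{t<0}Lu_0$, we have
$\bar u\in\cC^{1+\alpha+\beta}_{w_0}$. The solution space of \cite{BBF} consists of the
functions $v=\sum_j\LL^{-1}\Pi_{g_j}(\LL X_j)+v^\sharp$, with $g\in\cC^\beta$ and
$v^\sharp\in\cC^{1+\alpha+\beta}$. With $f^\sharp:=\LL(v^\sharp-\bar u)$, this reads
\[
v=\bar u+\psi,\qquad \psi=\LL^{-1}(\Pi_gVX+f^\sharp),\qquad
(g,f^\sharp)\in E^\beta_\omega .
\]
We allow any weight $\omega\ge w_0$.

\emph{The products.} The last two products in \eqref{veq} are Young products. In the
first one, paracontrolled calculus isolates the term $\sum_jg_j\Pi(VX,VX_j)$ and
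replaces it by $\sum_jg_jW_2^j$. For regular $\zeta$, the result is the ordinary
product plus $g\cdot D$, where
\[
D_j:=W_2^j-\Pi(VX,VX_j).
\]
For general $\zeta$ it is defined by continuous extension. That is, one replaces
$\zeta$ by $P_\eps\zeta$, keeps $u_0,g,f^\sharp,W_2^j$ fixed, and lets $\eps\to0$. This
limit exists and equals
\begin{equation}\label{prod}
VX\cdot V\bar u+VX\cdot V\psi+g\cdot D .
\end{equation}
Indeed, the middle term is given by Proposition \ref{key} and $D$ by \eqref{res}. The
other two products are Young products, since $2\alpha+\beta>1$. So \eqref{prod} has
the required value for regular $\zeta$. It is continuous in
$\zeta\in C^{\alpha'-2}_p$ for $\alpha'<\alpha$ close to $\alpha$, by the same results
with $\alpha'$ in place of $\alpha$. Finally $P_\eps\zeta\to\zeta$ in that space,
because $P_s(P_\eps\zeta-\zeta)=O\big(p\min(1,\eps/s)s^{\alpha/2-1}\big)$.

\emph{The fixed point problem.} As in \cite{BBF}, a \emph{paracontrolled solution} is
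a fixed point of
\[
\Phi(g,f^\sharp):=\big(g',\,N-\Pi_{g'}VX\big),\qquad g':=2Vv+2v\,VZ_3 .
\]

\subsection{The deterministic PAM equation}

\begin{thm}\label{det}
The map $\Phi$ has a fixed point in $E^\beta_\varpi$, and no other fixed point in any
$E^\beta_\omega$. The associated function $v\in\cC^{1+\alpha}_{\varpi p}$ is a locally
Lipschitz function of $\widehat\zeta$.
\end{thm}

\begin{proof}
Let $(g,f^\sharp)\in E^\beta_\omega$. Then $v\in\cC^{1+\alpha}_{\omega p}$ and
$g'\in\cC^\alpha_{\omega p^2}$. Modulo $O(\omega p^3r_n^{2\alpha-1})$, we have
\begin{align*}
\cP_n(VX\cdot V\psi)&\equiv V\psi\cdot\cP_nVX&&\text{by Proposition \ref{key},}\\
\cP_n(VX\cdot V\bar u)&\equiv V\bar u\cdot\cP_nVX&&\text{by Lemma \ref{young},}\\
\cP_n(Uv)&\equiv 2v\,VZ_3\cdot\cP_nVX&&\text{by Lemma \ref{young} and \eqref{U},}\\
\cP_n(g\cdot D)\equiv\cP_n\big(V(Z_2+Z_3)\cdot Vv\big)&\equiv0
&&\text{by Lemma \ref{young}.}
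\end{align*}
The last line uses $V(Z_2+Z_3)\in\cC^{\alpha-1/2}_p\subset\cC^{2\alpha-1}_p$. Adding
up, and using Lemma \ref{para}, we get
$\cP_nN\equiv g'\cdot\cP_nVX\equiv\cP_n\Pi_{g'}VX$. Therefore
\[
\Psi:=\Phi(g,f^\sharp)-(2V\bar u,0)\in
(\cC^\alpha_{\omega p^3})^{\ell_0}\times\cC^{2\alpha-1}_{\omega p^3}.
\]
This pair is linear and bounded in $(u_0,g,f^\sharp)$, and both of its components
vanish for $t<0$. Take $\omega=\varpi$ and apply Lemma \ref{gain} with
$\eta=\alpha-\beta$. With $\nu:=\frac{\alpha-\beta}2-3a>0$, we obtain
\[
\|\Psi\|_{E^\beta_\varpi}\le C\kappa^{-\nu}
\big(\|u_0\|_{C^{1+\alpha+\beta}_{w_0}}+\|(g,f^\sharp)\|_{E^\beta_\varpi}\big).
\]
Here $C$ is independent of $\kappa$, and bounded on bounded sets of enhancements. So
$\Phi$ is a contraction for large $\kappa$, uniformly on such sets. Changing $\kappa$
only changes the norm into an equivalent one. Since $\Phi$ and $v$ are polynomial in
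$\widehat\zeta$, the dependence is locally Lipschitz. For uniqueness in
$E^\beta_\omega$, repeat the argument with $w_0+\omega(T,\cdot)$ in place of $w_0$.
\end{proof}

If $\alpha>\frac25$ we may take $\beta=3\alpha-1$, so that $1+\alpha+\beta=4\alpha$.
This proves Theorem \ref{main}(a).

\subsection{The stochastic PAM equation}

Let $\zeta$ be regular, and let $\lambda_1,\lambda_{2,1},\lambda_{2,2}$ be continuous
functions on $M$ that are $O(p)$. For $t>0$, set
\begin{equation}\label{trees}
\begin{gathered}
Y_2=|VX|^2-\lambda_1,\qquad Y_3=2VX\cdot VZ_2,\qquad W_2^j=\Pi(VX,VX_j),\\
W_1=-2\Pi(VZ_3,VX)-\lambda_{2,1},\qquad W_2=-|VZ_2|^2-\lambda_{2,2}.
\end{gathered}
\end{equation}

\medskip\noindent\textbf{Assumption (B).} \emph{There are deterministic functions
$\lambda^\eps_1,\lambda^\eps_{2,1},\lambda^\eps_{2,2}$ as above such that, for
$\zeta=\xi^\eps$, the terms $Y_2,Y_3,W_1,W_2$ converge in probability in the spaces
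that define an enhancement, for all $\alpha<\frac12$ and $a>0$.}

\medskip
The assumption in \cite{BBF} asks for convergence in the stronger topologies
$C_TC^\gamma_p$, and also for the convergence of $W_2^j$. There, as here, the
counterterm is
\[
\lambda^\eps:=\lambda^\eps_1-\lambda^\eps_{2,1}-\lambda^\eps_{2,2},
\]
and its time-independence is inherited from these three functions. The proof is
unchanged if they depend on time, in which case $\lambda^\eps$ may too. The parabolic
topologies are the ones suited to time-independent counterterms, since $|VX|^2$
vanishes at $t=0$.

\begin{proof}[Proof of Theorem \ref{main}(b)]
White noise belongs almost surely to $C^{\alpha-2}_p$ for all $\alpha<\frac12$ and
$a>0$; this is the regularity result for white noise of \cite{BB1}. Hence
$\xi^\eps\to\xi$ in these spaces, and $W_2^j$ converges by \eqref{res}. With (B), the
enhancements \eqref{trees} of $\xi^\eps$ converge in probability. Their limit is the
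natural enhancement. By passing to subsequences, we may assume that the convergence
is almost sure and argue pathwise.

For fixed $\eps$ we have $D=0$, all products in \eqref{veq} are ordinary ones, and
$U=|VZ|^2-Y_2-Y_3-\lambda^\eps$. For $t>0$, the chain rule gives
\[
\LL(e^Zv)=e^Z\big(\LL v-2VZ\cdot Vv+v(\xi^\eps+Y_2+Y_3-|VZ|^2)\big)
=e^Zv\,(\xi^\eps-\lambda^\eps).
\]
To justify it, apply it to $\cP_nZ$ and $\cP_nv$ and use Lemma \ref{schauder}(b).
Thus $u^\eps=e^{Z^\eps}v^\eps$ solves the renormalised equation. It is the only
solution bounded by a weight, by Duhamel's formula and
$\int_0^tp\,\varpi\,ds\lesssim\kappa^{a-1}\varpi$.

By Theorem \ref{det}, $v^\eps-v\to0$ in
$\cC^{1+\alpha}_{\varpi p}\subset\cC^{2\alpha}_{\varpi p^3}$. This difference vanishes
for $t<0$, so it tends to $0$ in $\cC^\alpha_\varpi$ by Lemma \ref{gain}.

Next take $\alpha'\in(\alpha,\frac12)$ and $b:=(\alpha'-\alpha)/2$. We have
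$Z^\eps\to Z$ in $\cC^{\alpha'}_{\lx^b}$. A function $F$ in this space that vanishes
for $t<0$ satisfies $|F(z)|\lesssim\lx^bt_+^{\alpha'/2}$ and
\[
|F(z)-F(z')|\lesssim\lx^b\min(\rho,\sqrt{t_+})^{\alpha'}\le(t_+\lx)^b\rho^\alpha .
\]
So $Z^\eps\to Z$ in $\cC^\alpha_q$, where $q:=(1+t_+\lx)^b$. Then
$e^{Z^\eps}\to e^Z$ in $\cC^\alpha$ with the weight
$q^2e^{Cq}\lesssim e^{t_+\lx/2}$. Since $\varpi e^{t\lx/2}\le e^{\kappa T}w$ on
$[0,T]\times M$, we conclude that $u^\eps\to u$ in $\cC^\alpha_w$.

If $\mu(M)$ is finite, the lower bound on the volume of unit balls makes $M$ bounded.
Then $w\simeq1$ on each $[0,T]$, and the solutions for different $T$ agree by
uniqueness.
\end{proof}

\subsection{The multiplicative Burgers equation}

Let $M$ be bounded, and take $w_0=1$. A \emph{Burgers-enhancement} consists of a
(PAM)-enhancement of each $\zeta^j$ and of distributions
$\Theta^{ij}\in\cC^{2\alpha-1}$, vanishing for $t<0$, that stand for
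$\Pi(X^i,V_iX^j)$. With $u^j=e^{Z^j}v^j$ and $G^{ij}:=u^iv^j$, the system
\eqref{burgers} becomes
\begin{equation}\label{vb}
\LL v^j=N^j-\sum_i\Big(u^iV_iv^j+G^{ij}V_i(Z^j_2+Z_3^j)+G^{ij}V_iX^j\Big).
\end{equation}
For regular $\zeta$, the last product is understood in \cite{BBF} as the ordinary one
plus $G^{ij}\big(\Theta^{ij}-\Pi(X^i,V_iX^j)\big)$. It is then extended by continuity.

\medskip\noindent\textbf{Assumption (B$'$).} \emph{The coordinates of $\xi$ are
independent white noises satisfying {\rm(B)}. There are deterministic functions
$d^{ij,\eps}$ such that $\Pi(X^{i,\eps},V_iX^{j,\eps})-d^{ij,\eps}$ converges in
probability in $\cC^{2\alpha-1}$.}

\begin{proof}[Proof of Theorem \ref{second}]
\textbf{Step 1. The nonlinear term.} The first two terms in the sum in \eqref{vb}
belong to $\cC^{2\alpha-1}$, by Lemma \ref{young}. For the third, write $X=X^i$,
$h=V_iX^j$ and $G=G^{ij}=\chi e^X$, where
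$\chi=v^iv^je^{Z^i_2+Z^i_3}\in\cC^{2\alpha}$. Then
\[
\delta G-G(z)\delta X=e^{X(z)}\big(\delta\chi\,e^{\delta X}
+\chi(z)(e^{\delta X}-1-\delta X)\big)=O(\rho^{2\alpha}).
\]
By Lemma \ref{para}, $H_n:=\cP_n\big(\Sigma(X,h)+\Theta^{ij}\big)-X\,\cP_nh$ is
$O(r_n^{2\alpha-1})$, and as before $H_n=S_n[H_{n+1}+\delta X\,\cP_{n+1}h]$. So
$R_n:=G\,(\cP_nh+H_n)$ satisfies
\[
S_nR_{n+1}-R_n=S_n\big[(\delta G-G(z)\delta X)\,\cP_{n+1}h+\delta G\,H_{n+1}\big]
=O(r_n^{3\alpha-1}).
\]
Lemma \ref{sew} gives $Gh:=\lim R_n$, with
$\cP_n(Gh)=G\,\cP_nh+O(r_n^{2\alpha-1})$. These expressions are linear in $\chi$,
which may carry a weight, and locally Lipschitz in $X,h,\Theta$. For regular $\zeta$
we have $H_n=\cP_n[\delta X\,h]+\cP_n(\Theta^{ij}-\Pi(X,h))$, and the first term tends
to $0$. Hence $Gh$ is the product described above.

\textbf{Step 2. The fixed point.} Define $\Phi$ as before, using the right-hand side
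of \eqref{vb} and the derivatives $2V_iv^j+2v^jV_iZ^j_3-G^{ij}$. Let $e^0$ be the pair
$\big((2V_i\bar u^j-\bar u^i\bar u^j)_{i,j},0\big)$, so that $\Phi-e^0$ vanishes for
$t<0$. By Step 1 and the proof of Theorem \ref{det}, for $e,e'$ in a bounded subset of
$E^\beta_1$,
\[
\|\Phi(e)-e^0\|_{E^\beta_\varpi}\lesssim\kappa^{-\nu},\qquad
\|\Phi(e)-\Phi(e')\|_{E^\beta_\varpi}\lesssim\kappa^{-\nu}\|e-e'\|_{E^\beta_\varpi}.
\]
Taking $\kappa$ large gives uniqueness on any interval of existence. The constants are
uniform in $T\le1$, and $\varpi\simeq1$ for $\kappa=1/T$. So for small $T$, depending
only on the size of the data, $\Phi$ is a contraction of the unit ball centred at
$e^0$. Its fixed point is locally Lipschitz in the enhancement.

\textbf{Step 3. Convergence.} We claim that
$\Theta^{ij,\eps}:=\Pi(X^{i,\eps},V_iX^{j,\eps})$ converges without a counterterm. For
$i=j$ it equals $\frac12V_i(X^2)-\Sigma(X,V_iX)$ with $X=X^{i,\eps}$. This is a
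continuous function of $X\in\cC^\alpha$ with values in $\cC^{2\alpha-1}$, by Lemma
\ref{para} and the bound on $H_n$ in Proposition \ref{key}. For $i\ne j$, changing
$\xi^i$ into $-\xi^i$ preserves the law of $\xi$. So both
$\pm\Theta^{ij,\eps}-d^{ij,\eps}$ converge in probability, and so does their
difference.

The limit completes the natural enhancement. For fixed $\eps$ all products are
ordinary ones, and the chain rule shows that $u^\eps$ solves \eqref{burgers} with
$\zeta=\xi^\eps-\lambda^\eps$. Step 2 gives the convergence of $u^\eps$ in
$\cC^\alpha$, up to a positive random time determined by the norm of the limiting
enhancement.
\end{proof}

\begin{thebibliography}{MvZ}

\bibitem[BB1]{BB1} I. Bailleul and F. Bernicot, \emph{Heat semigroup and singular
PDEs}, J. Funct. Anal. 270 (2016), 3344--3452.

\bibitem[BB2]{BB2} I. Bailleul and F. Bernicot, \emph{High order paracontrolled
calculus}, Forum Math. Sigma 7 (2019), e44.

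\bibitem[BBF]{BBF} I. Bailleul, F. Bernicot and D. Frey, \emph{Space-time
paraproducts for paracontrolled calculus, 3d-PAM and multiplicative Burgers
equations}, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018); arXiv:1506.08773.

\bibitem[G]{G} M. Gubinelli, \emph{Controlling rough paths}, J. Funct. Anal. 216
(2004), 86--140.

\bibitem[GIP]{GIP} M. Gubinelli, P. Imkeller and N. Perkowski, \emph{Paracontrolled
distributions and singular PDEs}, Forum Math. Pi 3 (2015), e6.

\bibitem[GUZ]{GUZ} M. Gubinelli, B. Ugurcan and I. Zachhuber, \emph{Semilinear
evolution equations for the Anderson Hamiltonian in two and three dimensions}, Stoch.
PDE Anal. Comput. 8 (2020).

\bibitem[H]{H} M. Hairer, \emph{A theory of regularity structures}, Invent. Math. 198
(2014), 269--504.

\bibitem[HL1]{HL1} M. Hairer and C. Labb\'e, \emph{A simple construction of the
continuum parabolic Anderson model on $\mathbf R^2$}, Electron. Commun. Probab. 20
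(2015).

\bibitem[HL2]{HL2} M. Hairer and C. Labb\'e, \emph{Multiplicative stochastic heat
equations on the whole space}, J. Eur. Math. Soc. 20 (2018), 1005--1054.

\bibitem[HZ]{HZ} Z. Hao and X. Zhang, \emph{SDEs with supercritical distributional
drifts}, arXiv:2312.11145.

\bibitem[Ho]{Ho} M. Hoshino, \emph{A semigroup approach to the reconstruction theorem
and the multilevel Schauder estimate}, arXiv:2310.07396.

\bibitem[MvZ]{MvZ} T. Matsuda and W. van Zuijlen, \emph{Anderson Hamiltonians with
singular potentials}, arXiv:2211.01199.

\bibitem[MW]{MW} A. Moinat and H. Weber, \emph{Space-time localisation for the dynamic
$\Phi^4_3$ model}, Comm. Pure Appl. Math. 73 (2020).

\bibitem[MO]{MO} A. Mouzard and E. M. Ouhabaz, \emph{A simple construction of the
Anderson operator via its quadratic form in dimensions two and three},
arXiv:2309.02821.

\bibitem[MZ]{MZ} A. Mouzard and I. Zachhuber, \emph{Nonlinear Schr\"odinger equations
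with spatial white noise potential on full space for $d\le3$}, arXiv:2604.15226.

\bibitem[OW]{OW} F. Otto and H. Weber, \emph{Quasilinear SPDEs via rough paths}, Arch.
Ration. Mech. Anal. 232 (2019).

\bibitem[ZZZ]{ZZZ} X. Zhang, R. Zhu and X. Zhu, \emph{Singular HJB equations with
applications to KPZ on the real line}, arXiv:2007.06783.

\end{thebibliography}

\end{document}
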